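\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\A}{\mathcal A}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\D}{\mathsf D}
\newcommand{\LL}{\mathsf L}
\newcommand{\He}{\mathrm{He}}
\newcommand{\wick}[1]{\llbracket #1\rrbracket}
\newcommand{\ip}[1]{\langle #1\rangle}

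\begin{document}

\title{A short proof of Segal's gluing property\\ for $\varphi^4_3$ on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barashkov and Gunaratnam proved that $\varphi^4_3$ amplitudes on cylinders can be glued by integrating against a non-Gaussian boundary measure, and deduced the Markov property. We give a short, self-contained proof of their gluing theorem for all admissible boundary conditions. We differentiate the partition function in the ultraviolet cutoff. Once an explicit Gaussian term is removed, the derivative is integrable with a power to spare. A priori bounds that lose a small power of the cutoff therefore suffice, and such bounds are elementary. One argument treats both the bulk and the boundary measure. It uses no paracontrolled calculus, no $\Gamma$-convergence and no previous construction of the model.
\end{abstract}

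\tableofcontents

\section{Introduction}

A Euclidean field is Markov if its restrictions to the two sides of a hypersurface are independent given its values on the hypersurface. Nelson \cite{N73} made this property the basis of his reconstruction of quantum fields. Segal's axioms \cite{S04} express it for unnormalized path integrals: the amplitude of a manifold is recovered from the amplitudes of its two halves by integrating out the field on the cut. For $P(\varphi)_2$ \cite{P08,L24} and Liouville theory \cite{GKRV} this integral is Gaussian. For $\varphi^4_3$, whose construction goes back to Glimm and Jaffe \cite{G68,GJ73}, the field on the cut is singular with respect to the free one \cite{AL08}.

Barashkov and Gunaratnam \cite{BG25} found the right boundary measure and proved the gluing property on cylinders. To our knowledge theirs is the only proof so far. It extends the variational method of Barashkov and Gubinelli \cite{BG20} to rough boundary conditions. It needs a paracontrolled ansatz with nine remainder terms, an enhancement of the boundary data, and two $\Gamma$-convergence arguments, one for the bulk and one for the boundary. In this article we give a proof that needs none of these. We begin with the definitions and statements.

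\subsection{The model and its boundary conditions}

Fix $m>0$ and let $\omega=(m^2-\Delta_{\T^2})^{1/2}$. Let $\rho$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The mollifier $\rho_T=\rho(\omega/T)$ acts on the variable $z$ of a point $x=(\tau,z)\in\R\times\T^2$. Let $\bar C=(m^2-\Delta)^{-1}$ on $\R\times\T^2$ and $\bar C_T=\rho_T^2\bar C$. The Gaussian field with covariance $\bar C$ is a stationary Markov process in $\tau$. Its one-time law $\mu^0$ has covariance $(2\omega)^{-1}$.

\begin{definition}
A random distribution on $\T^2$ is \emph{admissible of type} $\theta\ge0$ if it has the law of $\theta W^0+Z^0$, where $W^0\sim\mu^0$ and $Z^0\in H^{1/2-\kappa_0}(\T^2)$ almost surely. The pair $(W^0,Z^0)$ may be coupled in any way. Here $\kappa_0>0$ is a small absolute constant.
\end{definition}

Let $M=[a,b]\times\T^2$. Let $C$ be the inverse of $m^2-\Delta$ with Dirichlet conditions, $C_T=\rho_T^2C$, and $\mu$ the centred Gaussian measure with covariance $C$. For boundary data $\varphi=(\varphi_-,\varphi_+)$, let $H\varphi$ be the $m$-harmonic extension to $M$. Write $\He_k(\,\cdot\,;c)$ for the Hermite polynomials with variance $c$, and set
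\[
a_T=\bar C_T(x,x),\qquad c_T(x)=a_T-C_T(x,x),\qquad \gamma_T=48\int_{\R\times\T^2}\bar C_T(x,y)^3\,dy,
\]
\[
U_T(\phi)=\int_M\He_4(\rho_T\phi;a_T)+\gamma_T\He_2(\rho_T\phi;a_T),\qquad Q_T(h)=\int_M\He_4(\rho_Th;c_T).
\]
As in \cite{BG25}, the term that is quartic in the boundary data is left out of the \emph{unnormalized Laplace transform}
\begin{equation}\label{eq:Z}
\ZZ_T(f\mid\varphi)=e^{Q_T(H\varphi)-\delta_T}\int e^{\ip{f,\psi+H\varphi}-U_T(\psi+H\varphi)}\,\mu(d\psi).
\end{equation}
The energy renormalization $\delta_T$ is a constant that depends on $M$ and on the types of $\varphi_\pm$. The omitted term goes into the boundary measure
\[
\nu^0_T\propto e^{-2q_T}\mu^0,\qquad q_T(\varphi^0)=\int_{[0,1]\times\T^2}\He_4\big(e^{-\tau\omega}\rho_T\varphi^0;\bar c_T(\tau)\big)\,dx,
\]
where $\bar c_T(\tau)$ is the variance of $e^{-\tau\omega}\rho_T\varphi^0(z)$ under $\mu^0$. Let $p(\varphi_-,\varphi_+)$ be the density, with respect to $\mu^0$, of the transition kernel of the free field over the time $b-a$. The \emph{regularized amplitude} is
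\begin{equation}\label{eq:A}
\A_T(f\mid\varphi)=p(\varphi)\,e^{q_T(\varphi_-)+q_T(\varphi_+)-Q_T(H\varphi)}\,\ZZ_T(f\mid\varphi).
\end{equation}

\subsection{Gluing of amplitudes and the Markov property}

Let $a<0<b$, and cut $M$ into $M^-=[a,0]\times\T^2$ and $M^+=[0,b]\times\T^2$. A superscript $\sigma\in\{\emptyset,-,+\}$ indicates the cylinder. The following is the gluing theorem of \cite{BG25}.

\begin{theorem}\label{thm:main}
There exist constants $\delta^\sigma_T$, a probability measure $\nu^0$ on $S'(\T^2)$ and measurable maps $\A^\sigma:C^\infty(M^\sigma)\times S'(\T^2)^2\to\R$ with the following properties.
\begin{enumerate}
\item[(i)] $\nu^0_T\to\nu^0$ weakly, and $\nu^0$ is the law of $W^0+Z^0$ with $W^0\sim\mu^0$ and $\E\|Z^0\|_{H^{1/2-\kappa}}^2<\infty$ for every $\kappa>0$. In particular $\nu^0$ is admissible.
\item[(ii)] Let $\varphi_-,\varphi_+$ be independent and admissible. Almost surely, for every $f\in C^\infty(M^\sigma)$, we have $\A^\sigma_T(f\mid\varphi)\to\A^\sigma(f\mid\varphi)\in(0,\infty)$. Moreover $\ZZ^\sigma_T(f\mid\varphi)$ converges to $\A^\sigma(f\mid\varphi)$ times a positive constant that does not depend on $f$.
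\item[(iii)] Let $\varphi_-,\varphi_+$ be independent and admissible. Almost surely, for every $f\in C^\infty(M)$,
\[
\A(f\mid\varphi_-,\varphi_+)=\int\A^-(f|_{M^-}\mid\varphi_-,\varphi^0)\,\A^+(f|_{M^+}\mid\varphi^0,\varphi_+)\,\nu^0(d\varphi^0).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:markov}
Almost surely in independent admissible $\varphi_\pm$, the ratio $\A^\sigma(\,\cdot\mid\varphi)/\A^\sigma(0\mid\varphi)$ is the Laplace transform of a probability measure $\nu^\sigma(\,\cdot\mid\varphi)$ on distributions in the interior of $M^\sigma$. Under $\nu(\,\cdot\mid\varphi)$ the field has a trace $\varphi^0$ on $\{\tau=0\}$. This trace is determined by the restriction to either side, and its law is equivalent to $\nu^0$. Given $\varphi^0$, the two restrictions are independent, with laws $\nu^-(\,\cdot\mid\varphi_-,\varphi^0)$ and $\nu^+(\,\cdot\mid\varphi^0,\varphi_+)$.
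\end{corollary}

\begin{remark}
Let us compare conventions with \cite{BG25}. There, admissible laws have type $0$ or $1$ and satisfy a moment condition, which we do not need. The covariance of $\mu^0$ is written there without the factor $1/2$; read literally, this is our type $\sqrt2$. The constant in (ii) depends on $\varphi$, as it does there. We Wick order with the constant $a_T$, which makes $U_T$ exactly additive under cutting. The proof allows $\partial_T\gamma_T$ to be changed by $O(T^{-2})$, so $\gamma_T$ may also be defined with a periodic covariance. Finally, (ii) also holds for $\ZZ_T(f\mid\rho_T\varphi)$; see Remark \ref{rem:twice}. We do not revisit the results of \cite{BG25} on tori, on the Hamiltonian, or on the variational description of the limit.
\end{remark}

\subsection{Strategy of proof}

Let $\psi_t$ be a martingale whose law at time $t$ is that of the free field with cutoff $t$. By It\^o's formula, the derivative in $t$ of the log-partition function is the expectation, in the interacting measure, of one explicit polynomial $R_t(\psi_t)$. Girsanov's theorem lets us write $\psi_t=W-Y+K$ under that measure. Here $W$ is Gaussian, $Y$ is an explicit cubic functional and $K\in H^1$. The proof rests on two observations.

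\begin{enumerate}
\item[(I)] The effect of $K$ on $R_t$ is $O(t^{-4/3})$ times a polynomial in the norms of $K$, up to a small power of $t$. Since $t^{-1}$ is the threshold for integrability, it is enough to know that $\|K\|_{H^1}\le t^{\varepsilon}$.
\item[(II)] The bound $\|K\|_{H^1}\le t^\varepsilon$ is easy. The divergences that require paracontrolled calculus in \cite{BG20,BG25} are all logarithmic, so they disappear into $t^\varepsilon$.
\end{enumerate}

The estimate in (I) is then used twice more. First, it shows that the explicit term $\E R_t(W)$ barely changes when the boundary data are shifted in $H^{1/2-\kappa}$. This removes $Z^0$, and by the Poincar\'e inequality it also controls the fluctuations in $W^0$. Second, it shows that the measures with cutoffs $t\le T$ are polynomially close in total variation on the scales below $t$. This upgrades (II) to a bound uniform in the cutoff, which gives both $\nu^0$ and the uniform integrability needed for gluing.

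Several ingredients are borrowed. The boundary measure, the class of admissible laws and the truncation in the gluing integral come from \cite{BG25}; the weight $e^{-q_T}$ plays the role of Glimm's dressing transformation \cite{G68}. The scale decomposition and the shift by $Y$ come from \cite{BG20}, and Girsanov's theorem was applied to this model in \cite{BG21}. The drift we use is F\"ollmer's \cite{F85}, and the formula for the derivative is a form of Polchinski's equation \cite{P84}. Letting a power gain at each scale absorb a small loss is an idea that goes back to Nelson \cite{N66} and to Benfatto et al.\ \cite{B80}. The use of the Poincar\'e inequality in place of diagrams is in the spirit of \cite{LOTT}.

\subsection{Paper organization}

Section \ref{sec:prelim} sets up the scale decomposition. Section \ref{sec:gluing} states two technical theorems and deduces Theorem \ref{thm:main} and Corollary \ref{cor:markov} from them. Section \ref{sec:stoch} contains the Gaussian estimates. Sections \ref{sec:apriori} and \ref{sec:deriv} prove (II) and (I). Sections \ref{sec:conv} and \ref{sec:slice} prove the two technical theorems. Appendix \ref{app} proves the covariance bounds.

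\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard tools}

We write $\|\cdot\|_p$ for the norm of $L^p(M)$, or of $L^p(\T^2)$ when applied to a slice $g(\tau)$, and $\|\cdot\|_{p,q}$ for the norm of $L^p_\tau L^q_z$. Fourier coefficients $\hat g(\tau,n)$, spectra and Littlewood--Paley blocks $\Delta_j$ refer to the variable $z$ only. The Besov--H\"older spaces are denoted $\mathcal C^s$; recall that $H^{s+1}(\T^2)\subset\mathcal C^{s}(\T^2)$ \cite{BCD}. We put $\D_yg=g(\cdot+y)-g$, and take its norms over the set where it is defined. Sources belong to $\mathcal S=L^1_\tau H^{15}_z$. For $f\in\mathcal S$, the function $Cf$ is Lipschitz in $\tau$ with values in $H^{15}_z$ and vanishes on $\partial M$.

We fix a small absolute constant $\eta>0$, and then $\kappa_1>0$ small in terms of $\eta$. Throughout, $0<\kappa\le\kappa_1$ and $\alpha=\eta/5$. The scale $t$ is always larger than a fixed constant depending on $m$. Constants in $\lesssim$ never depend on cutoffs. Adapting a notation of \cite{EKY}, for random or deterministic quantities we write
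\[
X\prec X'\quad\text{if}\quad \big(\E|X/X'|^p\big)^{1/p}\lesssim_p t^{O(\kappa)}\ \text{ for every }p<\infty .
\]
The constant in $O(\kappa)$ is absolute. We write $\prec_\eta$ if the loss is $t^{O(\eta)}$. Logarithms of $t$ are $\prec1$. Both relations can be multiplied, and integrated over a parameter by Minkowski's inequality.

We use three Gaussian facts.
\begin{enumerate}
\item[(G1)] \emph{Hypercontractivity} \cite{J97}. All moments of a polynomial of bounded degree in a Gaussian field are controlled by the second. With Kolmogorov's criterion this gives the following. Let $F_v$ be such polynomials, possibly Hilbert space valued, indexed by a box of bounded dimension and diameter $t^{O(1)}$. If $\E|F_v|^2\le\Lambda^2$ and $\E|F_v-F_{v'}|^2\le t^{O(1)}\Lambda^2|v-v'|$, then $\sup_v|F_v|\prec\Lambda$. The second hypothesis will always be evident, because only $t^{O(1)}$ modes in $z$ are present.
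\item[(G2)] \emph{Poincar\'e inequality} \cite{B98}. If $\Gamma$ is a polynomial in finitely many modes of $W^0\sim\mu^0\otimes\mu^0$, then $\operatorname{Var}\Gamma\lesssim\E\sup_{\|\zeta\|_{H^{1/2}}\le1}|\partial_\zeta\Gamma(W^0)|^2$.
\item[(G3)] \emph{Bou\'e--Dupuis inequality} \cite{BD98,BD00}. If $X$ is a cylindrical Brownian motion, $V$ is a measurable functional bounded below, and $u$ is adapted and square integrable, then $-\log\E e^{-V(X)}\le\E[V(X+\int_0^\cdot u)+\frac12\int\|u_s\|^2ds]$. The references treat bounded $V$; apply them to $V\wedge n$.
\end{enumerate}

We also use a duality bound. For $0<\beta\le1$ let $[g]_\beta=\|g\|_1+\sup_{y\in\T^2}|y|^{-\beta}\|\D_yg\|_1$. If $F$ has spectrum in $\{\omega\lesssim t\}$, then
\begin{equation}\label{eq:dual}
|\ip{F,g}|\lesssim\log t\cdot[g]_\beta\,\sup_j2^{-j\beta}\|\Delta_jF\|_\infty .
\end{equation}
Indeed, $O(\log t)$ blocks contribute. All but the first have kernels of mean zero, so $\|\Delta_jg\|_1\lesssim2^{-j\beta}[g]_\beta$.

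\subsection{The two Gaussian fields}

Sections \ref{sec:stoch}--\ref{sec:slice} treat two cases simultaneously.
\begin{enumerate}
\item[(D)] \emph{Dirichlet case.} $M$, $C$ and $\gamma_t$ are as in the introduction, and $d(x)$ is the distance to $\partial M$.
\item[(B)] \emph{Boundary case.} $M=[-1,1]\times\T^2$, $C$ is the covariance of $e^{-|\tau|\omega}W^0$ with $W^0\sim\mu^0$, $\gamma_t=0$ and $d(x)=|\tau|$.
\end{enumerate}
In both cases $C\le\bar C$ as quadratic forms, by the Markov property of the free field. Let $C_t=\rho_t^2C$, let a dot denote $\partial_t$, and let $\Sigma_t$ be the operator with kernel $\dot C_t(x,y)C_t(x,y)^2$. Put $k_t(x)=(1+t|x|)^{-10}$.

\begin{lemma}\label{lem:cov}
For $t\ge m/2$ we have
\begin{gather}
|\dot C_t(x,y)|+t^{-1}|\nabla_x\dot C_t(x,y)|\lesssim k_t(x-y),\qquad |C_t(x,y)|\lesssim(|x-y|+1/t)^{-1},\label{eq:K1}\\
|144\,\Sigma_t1(x)-\dot\gamma_t|\lesssim t^{-1}(1+td(x))^{-1},\qquad |\gamma_t|\lesssim\log(2+t).\label{eq:K2}
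\end{gather}
Moreover $\|C^{1/2}v\|_{H^1(M)}\lesssim\|v\|_2$. In case (D), $C^{1/2}v$ vanishes on $\partial M$, and $|\dot c_t|\lesssim(1+td)^{-10}$.
\end{lemma}

The proof is in Appendix \ref{app}. By \eqref{eq:K1}, $\dot C_t$ has norm $\lesssim t^{-3}$ on every $L^p_\tau L^q_z$.

\subsection{Scale decomposition and backgrounds}

Let $X$ be a cylindrical Brownian motion on $L^2(M)$ under $\PP$, with filtration $(\FF_s)$. Put $J_s=(\partial_s\rho_s^2)^{1/2}C^{1/2}$ and $\psi_t=\int_0^tJ_s\,dX_s$. Then $\psi_t$ is a continuous Gaussian field with covariance $C_t$. The multiplier $\partial_s\rho_s^2$ is supported in $\{s\le\omega\le2s\}$; in particular all integrals over scales start at $m/2$. The Wick powers $\wick{\psi_t^k}=\He_k(\psi_t;C_t(x,x))$ are martingales, with $d\wick{\psi_t^k}=k\wick{\psi_t^{k-1}}\,d\psi_t$.

\begin{definition}
In case (D), a \emph{background at scale} $t$ is a triple $h=(h_1,h_2,h_3)$ of deterministic continuous functions such that, for some $1\le S\le4t^{1+\eta}$ and with $d_S=d+1/S$,
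\begin{equation}\label{eq:bg}
|h_k|\prec d_S^{-k/2},\qquad|\nabla_zh_1|\prec d_S^{-3/2}.
\end{equation}
In case (B) the only background is $h=0$.
\end{definition}

Estimates will depend on $h$ only through the constants in \eqref{eq:bg}. Note that $\int d_S^{-1}d\tau\prec1$, and that $|\D_yh_1|\prec|y|^{1/2}d_S^{-1}$ for $y\in\T^2$. Define
\[
V^h_t(\psi)=\int_M\wick{\psi^4}+4h_1\wick{\psi^3}+6h_2\wick{\psi^2}+4h_3\psi+\gamma_t\big(\wick{\psi^2}+2h_1\psi+h_2\big).
\]
For fixed $t$ and $h$ this is bounded below. For $\FF_t$-measurable $F$ with $|F|\le1$, let
\[
\LL_t(h,F)=\log\E\, e^{F-V^h_t(\psi_t)},\qquad \PP_t^{h,F}=e^{F-V_t^h(\psi_t)-\LL_t(h,F)}\,\PP\quad\text{on }\FF_t .
\]

In case (D), boundary data $\varphi$ and a source $f$ define, for each $S$, the triple $h^S$ given by
\begin{equation}\label{eq:hS}
h^S_k=\He_k\big(\rho_S(H\varphi+Cf);c_S\big).
\end{equation}
The Cameron--Martin shift $\psi\mapsto\psi+Cf$ and the binomial formula for Hermite polynomials turn \eqref{eq:Z} into
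\begin{equation}\label{eq:CM}
\log\ZZ_T(f\mid\varphi)=\ip{f,H\varphi}+\tfrac12\ip{f,Cf}+Q_T(H\varphi)-Q_T(H\varphi+Cf)+\LL_T(h^T,0)-\delta_T .
\end{equation}
In case (B) we have $V^0_T(\rho_Te^{-|\tau|\omega}\varphi^0)=2q_T(\varphi^0)$.

\section{Amplitudes and gluing}\label{sec:gluing}

\subsection{The two technical theorems}

For $W^0=(W^0_-,W^0_+)$ and types $\theta=(\theta_-,\theta_+)$ we write $\theta W^0=(\theta_-W^0_-,\theta_+W^0_+)$.

\begin{theorem}\label{thm:conv}
For every cylinder there are constants $\delta_T$, polynomial in $\theta$, with the following property. For each $\theta$ and $\mu^0\otimes\mu^0$-almost every $W^0$, the function
\[
(f,\zeta)\mapsto\log\ZZ_T(f\mid\theta W^0+\zeta)
\]
converges as $T\to\infty$, uniformly on bounded subsets of $\mathcal S\times H^{1/2-\kappa_1}(\T^2)^2$. The limit is bounded on these sets.
\end{theorem}

Call a family of laws $(\pi_T)$ \emph{uniformly admissible} if $\pi_T$ is the law of $W^0+Z^0_T$, where $W^0\sim\mu^0$ and $\limsup_T\E\|Z_T^0\|^2_{H^{1/2-\kappa_1}}<\infty$.

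\begin{theorem}\label{thm:slice}
\begin{enumerate}
\item[(a)] The family $(\nu^0_T)$ is uniformly admissible. It converges weakly on $H^{-1}(\T^2)$ to a measure $\nu^0$ as in Theorem \ref{thm:main}(i).
\item[(b)] For each $\theta$ and almost every $W^0$, the following holds for all $\varphi\in\theta W^0+H^{1/2-\kappa_0}(\T^2)^2$ and $f\in\mathcal S$. Let $\pi_T$ be the law of $\phi(0,\cdot)$, where $\phi=\psi+H\varphi$ and $\psi$ has law proportional to $e^{\ip{f,\phi}-U_T(\phi)}\mu(d\psi)$. Then $(\pi_T)$ is uniformly admissible.
\end{enumerate}
\end{theorem}

The other factors in \eqref{eq:A} and \eqref{eq:CM} are easy to control. By Mehler's formula, $\log p$ is a constant plus a smoothing quadratic form. For the quartic terms we have the following.

\begin{lemma}\label{lem:Q}
The quantity $Q_T(H\varphi+Cf)-q_T(\varphi_-)-q_T(\varphi_+)$ converges to a bounded limit, uniformly for $(f,\varphi)$ in bounded subsets of $\mathcal S\times\mathcal C^{-1/2-\kappa_1}(\T^2)^2$.
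\end{lemma}

\begin{proof}
Away from the boundary all integrands converge uniformly. Translate $M$ to $[0,L]\times\T^2$ and consider $\tau$ near $0$. We have
\[
H\varphi=e^{-\tau\omega}\varphi_-+\frac{\sinh\tau\omega}{\sinh L\omega}\big(\varphi_+-e^{-L\omega}\varphi_-\big),\qquad
c_T-\bar c_T=\operatorname{Tr}\frac{\rho_T^2e^{-L\omega}\sinh^2\tau\omega}{\omega\sinh L\omega}.
\]
Thus $\rho_T(H\varphi+Cf)=e^{-\tau\omega}\rho_T\varphi_-+O(\tau)$ and $c_T=\bar c_T+O(\tau)$, uniformly in $T$. Also $|e^{-\tau\omega}\rho_T\varphi_-|\lesssim\tau^{-1/2-\kappa_1}$ and $\bar c_T\lesssim\tau^{-1}$. The integrands of $Q_T$ and $q_T(\varphi_-)$ therefore differ by $O(\tau^{-1/2-3\kappa_1})$, which is integrable. The other end is symmetric.
\end{proof}

\subsection{Proof of Segal's gluing property}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Theorem \ref{thm:slice}(a).

For (ii), note that independent admissible boundary conditions can be realized with independent $W^0_\pm$. Theorem \ref{thm:conv} gives the convergence of $\ZZ^\sigma_T$. By Lemma \ref{lem:Q}, the prefactor in \eqref{eq:A} converges to a positive limit. Hence Theorem \ref{thm:conv} also holds for $\log\A_T^\sigma$. The type of an admissible $\varphi^0$ can be read off almost surely from $\theta^2=\lim_j\|\rho_{2^j}\varphi^0\|_2^2/a_{2^j}$. So $\A^\sigma=\lim_{T\in\mathbb N}\A^\sigma_T$, set to $0$ where it is undefined, is a single measurable map that serves for all types.

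We turn to (iii). Put
\[
D_T(\varphi^0)=\A_T^-(f|_{M^-}\mid\varphi_-,\varphi^0)\,\A_T^+(f|_{M^+}\mid\varphi^0,\varphi_+),
\]
with the constants for type $1$ at the cut. This function is continuous on $H^{-1}(\T^2)$. For the free field with boundary data $\varphi$, the slice at $\tau=0$ has law $p^-(\varphi_-,\varphi^0)p^+(\varphi^0,\varphi_+)p(\varphi)^{-1}\mu^0(d\varphi^0)$. Given the slice, the two halves are independent free fields. Since $U_T=U_T^-+U_T^+$, it follows that
\begin{equation}\label{eq:cutglue}
I_T:=\int D_T\,d\nu^0_T=\mathsf n_T\,\A_T(f\mid\varphi),\qquad \pi_T=I_T^{-1}D_T\,\nu^0_T .
\end{equation}
Here $\mathsf n_T=e^{\delta_T-\delta_T^--\delta_T^+}/\int e^{-2q_T}d\mu^0$ depends on the boundary conditions only through their types.

By Fubini's theorem, the following holds almost surely in $\varphi_\pm$, for all $f$. For $\mu^0$-almost every $W^0$, the function $\zeta\mapsto\log D_T(W^0+\zeta)$ converges uniformly on balls of $H^{1/2-\kappa_1}$, and its limit $\log D$ is bounded on these balls. Hence every uniformly admissible family $(\pi'_T)$ satisfies, for all $\varepsilon>0$,
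\begin{equation}\label{eq:unif}
\lim_{S\to\infty}\limsup_{T\to\infty}\pi'_T\big(|\log D_T-\log D_S|>\varepsilon\big)=0,\qquad
\lim_{N\to\infty}\limsup_{T\to\infty}\pi'_T(D_T>N)=0 .
\end{equation}
Apply the first limit to $(\nu_T^0)$, and use weak convergence for the bounded continuous function $D_S\wedge N$. This gives $\int D_T\wedge N\,d\nu^0_T\to\int D\wedge N\,d\nu^0$ for each $N$. Next, by \eqref{eq:cutglue},
\[
\big(1-\pi_T(D_T>N)\big)\,I_T\le\int D_T\wedge N\,d\nu^0_T\le I_T .
\]
Theorem \ref{thm:slice}(b) lets us apply the second limit in \eqref{eq:unif} to $(\pi_T)$. We conclude that $I_T\to\int D\,d\nu^0$, and that this integral is finite and positive.

Since $\A_T$ also has a positive limit, the constant $\mathsf n_T$ converges in $(0,\infty)$. Replace $\delta_T$ by $\delta_T-\log\mathsf n_T$ on $M$. This preserves (ii) and makes $\mathsf n_T=1$. Now (iii) is the limit of \eqref{eq:cutglue}.
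\end{proof}

\subsection{Proof of the Markov property}

\begin{proof}[Proof of Corollary \ref{cor:markov}]
The Laplace transforms of the regularized measures converge uniformly on bounded subsets of $\mathcal S$. So their finite-dimensional marginals converge and the limiting transform is continuous. Minlos' theorem then gives $\nu^\sigma$. By (iii), the two restrictions have joint law
\[
\int\nu^-(\,\cdot\mid\varphi_-,\varphi^0)\otimes\nu^+(\,\cdot\mid\varphi^0,\varphi_+)\,\pi(d\varphi^0),\qquad \pi\propto\A^-(0\mid\varphi_-,\cdot)\,\A^+(0\mid\cdot,\varphi_+)\,\nu^0 .
\]
It remains to identify $\varphi^0$ as the trace from either side.

Let $e\in C^\infty(\T^2)$ and $f_j=\chi_j(\tau)e(z)$, where $\chi_j$ are smooth probability densities supported in $(0,1/j)$. The $f_j$ are bounded in $\mathcal S$, and on $M^+$ we have $Cf_j\to0$ uniformly. For fixed $T$, \eqref{eq:CM} shows that $\ZZ^+_T(f_j)/\ZZ_T^+(0)\to e^{\ip{e,\varphi^0}}$. By the uniformity in Theorem \ref{thm:conv}, the same holds at $T=\infty$. Applying this to all multiples of $e$, we see that $\ip{\phi,f_j}\to\ip{\varphi^0,e}$ in probability under $\nu^+(\,\cdot\mid\varphi^0,\varphi_+)$. The other side is symmetric.
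\end{proof}

\section{Stochastic estimates}\label{sec:stoch}

In this section $W_s=\int_0^sJ\,dX$ for an arbitrary cylindrical Brownian motion $X$, and $m/2\le s\le t$. We write $\W^k_s=\wick{W_s^k}$ and omit the index when $s=t$. Let
\begin{gather*}
Y_s=4\int_0^s\dot C_r\W^3_r\,dr,\qquad e_t=8\,\E\int_0^t\|J_s\W^3_s\|_2^2\,ds,\\
\mathsf F_t=48\,\W^2\,\dot C_t\W^3-2\dot\gamma_tW,\qquad \mathsf G_t=72\,\W^2\,\dot C_t\W^2+48\,W\,\dot C_t\W^3-\dot\gamma_t .
\end{gather*}
In a product such as $\W^2\,\dot C_t\W^3$, the operator acts on the factor to its right.

All these fields are stationary in $z$ and have spectrum in $\{\omega\lesssim t\}$. We say that such a centred field $F$ has \emph{density at most} $\Lambda^2$ if $\E|\hat F(\tau,n)|^2\le\Lambda^2$ for all $\tau,n$. This holds if the covariance at equal times has $L^1(\T^2)$ norm at most $\Lambda^2$. Distinct Fourier coefficients are uncorrelated, so (G1) then gives
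\begin{equation}\label{eq:dens}
\|F\|_{L^2_\tau H^{-1}_z}\prec\Lambda,\qquad\|\rho_\lambda F\|_2\prec\lambda\Lambda,\qquad\ip{F,g}\prec\Lambda\|g\|_{1,2}\quad\text{for deterministic }g .
\end{equation}

\begin{lemma}\label{lem:sup}
We have $\|\W^k_s\|_\infty\prec s^{k/2}$, $\|\Delta_jW\|_\infty\prec2^{j/2}$, $\|\Delta_j\W^2\|_\infty\prec2^j$, and
\[
\|\dot Y_s\|_\infty+s^{-1}\|\nabla\dot Y_s\|_\infty\prec s^{-3/2},\qquad\sup_{s\le t}\|Y_s\|_{C^{1/2}(M)}\prec1 .
\]
In case (D), $Y_s$ vanishes on $\partial M$.
\end{lemma}

\begin{proof}
Since $C\le\bar C$, we have $\E|\hat W_s(\tau,n)|^2\le(2\omega_n)^{-1}$. By \eqref{eq:K1}, $\W^2$ has density $\lesssim\log t$. The first three bounds follow from (G1). The bound on $\dot Y_s$ follows from the first of them and \eqref{eq:K1}. By interpolation $\|\dot Y_s\|_{C^{1/2}}\prec s^{-1}$, and we integrate in $s$.
\end{proof}

The next lemma covers all the remaining products.

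\begin{lemma}\label{lem:two}
Let $1\le i,j\le3$ and $s\le s'\le t$, with $s'=s$ if $i=3$. The projection of $\W^i_{s'}\,\dot C_s\W^j_s$ onto the Wiener chaoses of order at least $2$ has density $\lesssim s^{i+j-8}\log t$. The rest of the product is $0$, $\,2\Sigma_s1$ and $6\Sigma_sW_s$ for $(i,j)=(1,3)$, $(2,2)$ and $(2,3)$ respectively. It is deterministic for $(i,j)=(3,3)$.
\end{lemma}

\begin{proof}
By Wick's theorem the product is $\sum_rr!\binom ir\binom jrF_r$, where
\[
F_r(x)=\int_M\dot C_s(x,y)\,C_s(x,y)^r\,\wick{W_{s'}(x)^{i-r}W_s(y)^{j-r}}\,dy
\]
lies in the chaos of order $k=i+j-2r$. This identifies the terms with $k\le1$.

Let $k\ge2$. Each pairing in $\E F_r(x)F_r(x')$ has $k$ lines. If $s'>s$, at most two of them carry $C_{s'}$, namely those joining $x$ to $x'$. The others carry $C_s$. By \eqref{eq:K1}, moving an endpoint of such a line from $y$ to $x$ costs a factor $1+s|x-y|$, and likewise for $y'$ and $x'$. Since $\int|\dot C_sC_s^r|(x,y)(1+s|x-y|)^3dy\lesssim s^{r-3}$, we obtain
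\[
|\E F_r(x)F_r(x')|\lesssim s^{2r-6}\,s^{k-2}\,(|x-x'|+1/t)^{-2}.
\]
Integrate over $z'\in\T^2$, and note that $2r-6+k-2=i+j-8$.
\end{proof}

\begin{lemma}\label{lem:trees}
For deterministic $g$ we have
\begin{gather}
\|\W^2Y\|_{L^2_\tau H^{-1}_z}+|\ip{\W^2,Y^2}|+\Big|8\int_0^t\|J_s\W^3_s\|_2^2\,ds-e_t\Big|\prec1,\label{eq:T1}\\
|\ip{\W^2Y,g}|+|\ip{WY,g}|\prec\|g\|_{1,2}.\label{eq:T2}
\end{gather}
Moreover, with $\mathsf G_t^\circ=\mathsf G_t-\E\mathsf G_t$,
\begin{equation}\label{eq:T3}
\|\mathsf F_t\|_{L^2_\tau H^{-1}_z}\prec t^{-3/2},\qquad\|\E\mathsf G_t\|_2\lesssim t^{-3/2},\qquad\|\mathsf G^\circ_t\|_\infty\prec t^{-1},\qquad\|\rho_\lambda\mathsf G^\circ_t\|_2\prec\lambda t^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:two}, $\W^2\dot Y_s=P_s+24\Sigma_sW_s$, where $P_s$ has density $\prec s^{-3}$. Since $|\Sigma_s(x,y)|\lesssim s^2k_s(x-y)$, Minkowski's inequality gives $\E|\widehat{\Sigma_sW_s}(\tau,n)|^2\lesssim s^{-2}\omega_n^{-1}$. Hence
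\[
\|P_s\|_{L^2_\tau H^{-1}_z}\prec s^{-3/2},\qquad\|\Sigma_sW_s\|_{L^2_\tau H^{-1/2}_z}\prec s^{-1}.
\]
Integrating in $s$ bounds the first term in \eqref{eq:T1}. For the second, write $\ip{\W^2,Y^2}=2\int_0^t\ip{\W^2\dot Y_s,Y_s}ds$. Lemma \ref{lem:sup} gives $\|Y_s\|_{L^2_\tau H^1_z}\prec s^{1/2}$ and $\|Y_s\|_{L^2_\tau H^{1/2}_z}\prec1$, so the integrand is $\prec s^{-1}$. The fields $\W^3_s\dot C_s\W_s^3-\E[\W^3_s\dot C_s\W_s^3]$, $\W^2\dot Y_s$ and $W\dot Y_s$ all have density $\prec s^{-2}$. The last bound in \eqref{eq:dens} now gives the third term in \eqref{eq:T1}, and \eqref{eq:T2}.

We turn to \eqref{eq:T3}. We have $\E\mathsf G_t=144\Sigma_t1-\dot\gamma_t$, so the second bound is a consequence of \eqref{eq:K2}. The third follows from Lemma \ref{lem:sup}. The fourth holds because $\mathsf G^\circ_t$ has density $\prec t^{-4}$.

The part of $\mathsf F_t$ in the chaoses of order at least $2$ has density $\prec t^{-3}$. The part in the first chaos is
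\[
288\int_M\Sigma_t(x,y)\big(W(y)-W(x)\big)\,dy+2\,\E[\mathsf G_t(x)]\,W(x).
\]
The last term is $\prec t^{-3/2}$ in $L^2_\tau H^{-1}_z$, because $\E\mathsf G_t$ depends only on $\tau$. Since $C\le\bar C$, each Fourier mode of $\D_yW(\tau)$ has variance $\lesssim|y|$, for $y\in\R\times\T^2$. Hence $\|\D_yW(\tau)\|_{H^{-1}}\prec|y|^{1/2}$. The integral is therefore $\prec t^2\int k_t(y)|y|^{1/2}dy\lesssim t^{-3/2}$ in the same norm.
\end{proof}

\section{An a priori bound with a small loss}\label{sec:apriori}

Keep the notation of Section \ref{sec:stoch}. Let $u$ be adapted, with $\int_0^t\|u_s\|_2^2ds<\infty$ almost surely. Set
\[
\ell_s=u_s+4J_s\W^3_s,\qquad K_s=\int_0^sJ_r\ell_r\,dr,\qquad Z_s=\int_0^sJ_ru_r\,dr=K_s-Y_s,
\]
\[
A=1+\frac12\int_0^t\|\ell_s\|_2^2\,ds+\|Z\|_4^4 .
\]
The Cauchy--Schwarz inequality in $s$ and Lemma \ref{lem:cov} give
\begin{equation}\label{eq:K}
\sup_{s\le t}\|K_s\|_{H^1}\lesssim A^{1/2},\qquad|\ip{g,K}|\lesssim\ip{g,C_tg}^{1/2}A^{1/2},\qquad\|K\|_\infty\lesssim t^{1/2}A^{1/2}.
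\end{equation}
In case (D) both $K$ and $Y$ vanish on $\partial M$, so
\begin{equation}\label{eq:vanish}
\sup_\tau d(\tau)^{-1/2}\|Z(\tau)\|_2\prec A^{1/2}.
\end{equation}

\begin{proposition}\label{prop:coercive}
Let $h$ be a background at scale $t$, and let
\[
\mathcal I(u)=V^h_t(W+Z)+\int_0^t\ip{u_s,dX_s}+\frac12\int_0^t\|u_s\|_2^2\,ds+e_t .
\]
Then $\mathcal I(u)-A\prec A^{7/8}$, uniformly in $u$.
\end{proposition}

\begin{proof}
\emph{Step 1: the shift by $Y$.} Put $B=3h_1\W^2+3h_2W+h_3$. Expanding the potential gives $V_t^h(W+Z)=\int\W^4+4\ip{\W^3,Z}+\|Z\|_4^4+\mathcal R$, where
\begin{align*}
\mathcal R={}&\Big(V^h_t(W)-\int_M\W^4\Big)+4\ip{B,Z}+6\ip{\W^2,Z^2}\\
&+\ip{W,4Z^3+12h_1Z^2+2\gamma_tZ}+\int_M(6h_2+\gamma_t)Z^2+4h_1Z^3+2\gamma_th_1Z .
\end{align*}
Apply It\^o's formula to $\int\W^4_s+4\ip{\W^3_s,Z_s}$ and complete the square. We find
\[
\mathcal I(u)=A-1+\mathcal M+\Big(e_t-8\int_0^t\|J_s\W^3_s\|_2^2\,ds\Big)+\mathcal R,\qquad
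\mathcal M=\int_0^t\ip{\ell_s+12J_s(\W^2_sZ_s),dX_s}.
\]
The bracket is $\prec1$ by \eqref{eq:T1}. Since $\|J_s\|^2\lesssim s^{-3}$, $\|\W_s^2\|_\infty\prec s$ and $\sup_s\|Z_s\|_2\prec A^{1/2}$, the quadratic variation of $\mathcal M$ is $\prec A$. A continuous local martingale is a time change of a Brownian motion $w$, and $\sup_r|w_r|(1+r)^{-2/3}$ has all moments. Hence $\mathcal M\prec A^{2/3}$. It remains to bound $\mathcal R$.

\emph{Step 2: norms of $Z$.} We have $\|Z\|_4+\|K\|_2\prec A^{1/4}$. Interpolating between this and \eqref{eq:K} gives $\|\D_yZ\|_2\prec|y|^{1/2}A^{3/8}$ for $y\in\T^2$. All terms containing $h$ are absent in case (B). In case (D), \eqref{eq:vanish} gives
\[
\|d_S^{-1/2}Z\|_2^2\prec A^{1/2}\int d_S^{-1/2}\|Z(\tau)\|_2\,d\tau\prec A^{1/2}\|Z\|_2\prec A^{3/4}.
\]

\emph{Step 3: terms of degree at most one in $Z$.} Let $I_k=\iint h_{4-k}(x)\,C_t(x,y)^k\,h_{4-k}(y)\,dx\,dy$. By \eqref{eq:K1} and \eqref{eq:bg},
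\[
I_3\lesssim\log t\,\|h_1\|_2^2\prec1,\qquad I_2\lesssim\log t\,\|h_2\|_{1,\infty}^2\prec1 .
\]
In case (D), $\|(C_t^{1/2}v)(\tau)\|_2\lesssim d^{1/2}\|v\|_2$ by Lemma \ref{lem:cov}. By duality, $I_1^{1/2}\lesssim\int d^{1/2}\|h_3(\tau)\|_2\,d\tau\prec1$.

The second moment of $V_t^h(W)-\int\W^4$ is $\lesssim I_1+I_2+I_3$, plus terms containing $\gamma_t$ that are $\prec1$. Also $\E\ip{B,C_tB}\lesssim I_1+I_2+I_3$. By (G1) and \eqref{eq:K}, the first term of $\mathcal R$ is $\prec1$ and $\ip{B,K}\prec A^{1/2}$. Finally $\ip{B,Y}\prec1$, by \eqref{eq:T2} for the terms with $h_1$ and $h_2$, and by $|Y|\prec d^{1/2}$ for the term with $h_3$.

\emph{Step 4: the other terms.} Write
\[
\ip{\W^2,Z^2}=\ip{\W^2,K^2}-2\ip{\W^2Y,K}+\ip{\W^2,Y^2}.
\]
The last two terms are $\prec A^{1/2}$ by \eqref{eq:T1}. By \eqref{eq:dual} and Lemma \ref{lem:sup}, the first is $\prec[K^2]_1\lesssim\|K\|_2\|K\|_{H^1}\prec A^{3/4}$.

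For the terms paired with $W$ we use \eqref{eq:dual} with $\beta=1/2$. Step 2 gives $[Z]_{1/2}\prec A^{3/8}$ and
\begin{align*}
\|\D_y(Z^3)\|_1&\lesssim\|Z\|_4^2\|\D_yZ\|_2\prec|y|^{1/2}A^{7/8},\\
\|\D_y(h_1Z^2)\|_1&\prec|y|^{1/2}\|d_S^{-1/2}Z\|_2^2+\|d_S^{-1/2}Z\|_2\|\D_yZ\|_2\prec|y|^{1/2}A^{3/4}.
\end{align*}
The $L^1$ norms of $Z^3$ and $h_1Z^2$ are $\prec A^{3/4}$.

In the last integral of $\mathcal R$ we have $\|h_2Z^2\|_1\prec A^{3/4}$ and $\|h_1Z^3\|_1\prec\|d_S^{-1/2}Z\|_2\|Z\|_4^2\prec A^{7/8}$. The terms containing $\gamma_t$ are $\prec A^{1/2}$.
\end{proof}

We now return to the process $\psi$ under $\PP$. Let $\Q$ be a probability measure on $\FF_t$ that is equivalent to $\PP$. By martingale representation and Girsanov's theorem, there is an adapted $u$ such that $\tilde X=X-\int_0^\cdot u$ is a $\Q$-Brownian motion and
\begin{equation}\label{eq:girs}
\log\frac{d\Q}{d\PP}=\int_0^t\ip{u_s,d\tilde X_s}+\frac12\int_0^t\|u_s\|_2^2\,ds .
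\end{equation}
Build $W,Y,\ell,K,Z,A$ from $\tilde X$ and $u$. Then $\psi_t=W+Z=W-Y+K$, and the results of Section \ref{sec:stoch} apply under $\Q$.

\begin{corollary}\label{cor:apriori}
Let $h$ be a background at scale $t$, and let $G=\log(d\Q/d\PP_t^{h,0})$. Then $A\prec1+G_+$ under $\Q$. In particular, $A\prec1$ under $\PP_t^{h,F}$.
\end{corollary}

\begin{proof}
First take $u=-4J\W^3$ in (G3). For this drift $\ell=0$ and $A=1+\|Y\|_4^4\prec1$. So Proposition \ref{prop:coercive} gives
\[
e_t-\LL_t(h,0)\le\E\,\mathcal I(u)\lesssim t^{O(\kappa)}.
\]
For the drift of $\Q$, \eqref{eq:girs} reads $\mathcal I(u)=e_t-\LL_t(h,0)+G$. By Proposition \ref{prop:coercive} again, $A\le G_++\Theta A^{7/8}$ with $\Theta\prec1$. Young's inequality finishes the proof. For $\Q=\PP_t^{h,F}$ we have $G\le2$.
\end{proof}

\section{Differentiation in the cutoff}\label{sec:deriv}

Write $\ip{g,g'}_t=\ip{g,\dot C_tg'}$. The $L^2$ gradient of $V^h_t$ is $4N$, where
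\[
N(\psi)=\wick{\psi^3}+3h_1\wick{\psi^2}+3h_2\psi+h_3+\tfrac12\gamma_t(\psi+h_1).
\]
Define
\[
R^h_t(\psi)=8\ip{N(\psi),N(\psi)}_t-\dot\gamma_t\int_M\big(\wick{\psi^2}+2h_1\psi+h_2\big).
\]
The Wick powers are martingales, so by It\^o's formula $e^{-V_t^h(\psi_t)}$ has drift $R^h_t(\psi_t)\,e^{-V_t^h(\psi_t)}$. The martingale part is square integrable, since $V^h_t$ is bounded below. Hence, if $F$ is measurable at an earlier scale,
\begin{equation}\label{eq:deriv}
\partial_t\LL_t(h,F)=\int R_t^h(\psi_t)\,d\PP_t^{h,F}.
\end{equation}

The next proposition is the central estimate of the paper. It allows any dependence between $Z$ and $W$.

\begin{proposition}\label{prop:key}
Let $h$ be a background at scale $t$. Let $Z=Z'+Z''$ be a random function with
\[
\|Z'\|_{H^1(M)}+t^{-1/2}\|Z'\|_\infty+\|Z''\|_{C^{1/2}(M)}\prec_\eta1 .
\]
Then $R^h_t(W+Z)-R^h_t(W)-\ip{\mathsf F_t,Z}\prec_\eta t^{-4/3}$.
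\end{proposition}

\begin{proof}
In this proof $\prec$ stands for $\prec_\eta$. Then \eqref{eq:bg} holds with $S=t$. By the Sobolev and trace inequalities,
\[
\|Z\|_4+\|Z\|_{\infty,2}\prec1,\qquad\|Z\|_\infty\prec t^{1/2},\qquad\|\D_yZ\|_2\prec|y|^{1/2}\quad(y\in\R\times\T^2).
\]
Put $\Xi=Z(Z+2h_1)$, and expand
\begin{align*}
N(W)&=\W^3+3h_1\W^2+N',& N'&=3h_2W+h_3+\tfrac12\gamma_t(W+h_1),\\
N(W+Z)-N(W)&=3\W^2Z+3W\Xi+E,& E&=Z^3+3h_1Z^2+3h_2Z+\tfrac12\gamma_tZ .
\end{align*}
We have $\|h_1\|_{2,\infty}+\|h_2\|_{1,\infty}\prec1$, $\ \|h_1\|_\infty+\|h_2\|_{2,\infty}+\|h_3\|_{1,\infty}\prec t^{1/2}$ and $\|h_3\|_2\prec t$. With Lemma \ref{lem:sup}, H\"older's inequality gives
\begin{gather*}
\|\Xi\|_2+\|E\|_1\prec1,\qquad\|W\Xi\|_2+\|E\|_2+\|N'\|_{1,2}\prec t^{1/2},\\
\|\W^2Z\|_{\infty,2}+\|h_1\W^2\|_2+\|N'\|_2\prec t,\qquad\|\W^3\|_\infty\prec t^{3/2}.
\end{gather*}
Recall that $\dot C_t$ has norm $\lesssim t^{-3}$ on every $L^p_\tau L^q_z$. Therefore $\ip{\W^3,E}_t$ and $\ip{N',\W^2Z}_t$ are $\prec t^{-3/2}$. So is the pairing of $W\Xi$ or $E$ with any of the terms above other than $\W^3$. Up to an error $\prec t^{-3/2}$, the increment of $\ip{N,N}_t$ is thus
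\[
6\ip{\W^3,\W^2Z}_t+6\ip{\W^3,W\Xi}_t+9\ip{\W^2(Z+2h_1),\W^2Z}_t .
\]
In the last term we move the factor $Z$ across the kernel of $\dot C_t$. This replaces the term by $9\ip{\W^2\dot C_t\W^2,\Xi}$, with an error of at most a constant times
\[
\|\W^2\|_\infty^2\,\|Z+2h_1\|_2\int k_t(y)\|\D_yZ\|_2\,dy\prec t^{-3/2}.
\]
The increment of the counterterm in $R_t^h$ is $-\dot\gamma_t\int(2WZ+\Xi)$. Altogether,
\[
R^h_t(W+Z)-R^h_t(W)-\ip{\mathsf F_t,Z}-\ip{\mathsf G_t,\Xi}\prec t^{-3/2}.
\]

It remains to bound $\ip{\mathsf G_t,\Xi}$. For $y\in\T^2$,
\[
\|\D_y\Xi\|_1\lesssim\|\D_yZ\|_2\big(\|Z\|_2+\|h_1\|_2\big)+\|Z\|_{\infty,2}\|\D_yh_1\|_{1,\infty}\prec|y|^{1/2}.
\]
Hence $\|\Xi-\rho_\lambda\Xi\|_1\prec\lambda^{-1/2}$ for $\lambda\ge m$. By \eqref{eq:T3},
\[
|\ip{\mathsf G_t,\Xi}|\le\big(\|\E\mathsf G_t\|_2+\|\rho_\lambda\mathsf G_t^\circ\|_2\big)\|\Xi\|_2+\|\mathsf G_t^\circ\|_\infty\|\Xi-\rho_\lambda\Xi\|_1\prec t^{-3/2}+\lambda t^{-2}+t^{-1}\lambda^{-1/2}.
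\]
Choose $\lambda=t^{2/3}$.
\end{proof}

Let $\beta_t=-\E\ip{\mathsf F_t,Y_t}$. This constant does not depend on the background.

\begin{corollary}\label{cor:step}
Let $h$ be a background at scale $t$, let $F$ be $\FF_t$-measurable with $|F|\le1$, and let $t\le t'\le2t$. Then
\[
\LL_{t'}(h,F)-\LL_t(h,F)=\int_t^{t'}\big(\E R^h_s(W_s)+\beta_s\big)\,ds+O(t^{-1/4}).
\]
\end{corollary}

\begin{proof}
Under $\PP_s^{h,F}$ we have $\psi_s=W_s+K_s-Y_s$. By Corollary \ref{cor:apriori}, \eqref{eq:K} and Lemma \ref{lem:sup}, Proposition \ref{prop:key} applies with $Z'=K_s$ and $Z''=-Y_s$. Moreover $\ip{\mathsf F_s,K_s}\prec s^{-3/2}$ by \eqref{eq:T3}. The two remaining terms, $R_s^h(W_s)$ and $-\ip{\mathsf F_s,Y_s}$, are functionals of the Brownian motion $\tilde X$, so they have their Gaussian expectations. Integrate \eqref{eq:deriv}. The error is $O(t^{-1/3+O(\eta)})$, and $\eta$ is small.
\end{proof}

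\section{Convergence of the amplitudes}\label{sec:conv}

We now remove the cutoff in case (D). The bulk cutoff and the cutoff on the boundary data are raised in turn, with the second kept slightly ahead. For a final cutoff $T$ and dyadic $t\le T$, put
\[
S_t=\min(T,t^{1+\eta}),\qquad h=h^{S_t},\qquad h'=h^{S_{2t}},
\]
with $h^S$ as in \eqref{eq:hS}. One step replaces $h$ by $h'$ at bulk cutoff $t$, and then raises the bulk cutoff to $2t\wedge T$. The last step ends at $\LL_T(h^T,\cdot)$. Note that either $h'=h$, or $S_t=t^{1+\eta}$ and $S_t<S_{2t}\le4S_t$.

\subsection{Estimates on the boundary data}

Suppose that $(f,\varphi)$ lies in a bounded subset of $\mathcal S\times\mathcal C^{-1/2-\kappa}(\T^2)^2$. The operator $\partial_S\rho_SH$ is a smooth multiplier supported in $\{S\le\omega\le2S\}$, of size $S^{-1}(1+Sd)^{-10}$. Hence
\[
|\nabla_z^j\partial_Sh^S_1|\lesssim S^{j-1/2+\kappa}(1+Sd)^{-10},\qquad j=0,1 .
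\]
The term $Cf$ obeys the same bound because it is smooth in $z$. Integrate this and the bound on $\dot c_S$ from Lemma \ref{lem:cov}. We see that $h$ and $h'$ are backgrounds at scale $t$, and that
\begin{equation}\label{eq:diff}
|h_k'-h_k|\prec S^{k/2}(1+Sd)^{-10},\qquad S=S_t .
\end{equation}
The explicit contribution of one step will be
\[
\Gamma_{t,T}(\varphi,f)=\int_t^{2t\wedge T}\E R_s^{h'}(W_s)\,ds-\gamma_t\int_M(h_2'-h_2).
\]
It is a polynomial of degree at most six in finitely many modes of $\varphi$. Let $\bar\Gamma_{t,T}$ be the mean of $\Gamma_{t,T}(\theta W^0,0)$ for $W^0\sim\mu^0\otimes\mu^0$.

\begin{lemma}\label{lem:data}
For almost every $W^0$ the following bounds hold for $\varphi=\theta W^0+\zeta$. They are uniform in dyadic $t$, in $T\ge t$, and in $(f,\zeta)$ from a bounded subset of $\mathcal S\times H^{1/2-\kappa}(\T^2)^2$.
\begin{enumerate}
\item[(a)] $\sup_\tau\|\rho_{2t}h_3^S(\tau)\|_2\lesssim t^{1/2+O(\kappa)}S$ for $t\le S\le4t^{1+\eta}$.
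\item[(b)] $|\Gamma_{t,T}(\varphi,f)-\bar\Gamma_{t,T}|\lesssim t^{-1/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost surely $W^0\in\mathcal C^{-1/2-\kappa}$, and this norm has all moments. Let $g^S=\rho_S(H\zeta+Cf)$. Then
\begin{equation}\label{eq:g}
\|g^S\|_{\infty,2}\lesssim1,\qquad\|g^S\|_{H^1(M)}\lesssim S^\kappa,\qquad\|g^S\|_\infty\lesssim S^{1/2+\kappa}.
\end{equation}

(a) Let $w=\rho_SH(\theta W^0)$, and let $v(\tau)\lesssim S$ be its variance. We have $|h_3^S-\He_3(w;c_S)|\lesssim S^{1+2\kappa}|g^S|$, which is acceptable by \eqref{eq:g}. Next,
\[
\He_3(w;c_S)=\He_3(w;v)+3(v-c_S)w .
\]
The modes of $w(\tau)$ have variance $\lesssim\rho_S^2/\omega$. Hence $\E\|\rho_{2t}w(\tau)\|_2^2\lesssim t$. For the same reason, the Fourier coefficients of the Wick cube $\He_3(w;v)$ have variance $\lesssim\int_{\T^2}|\bar C_S(0,(0,z))|^3dz\lesssim S$. Therefore
\[
\E\|\rho_{2t}\He_3(w;c_S)(\tau)\|_2^2\lesssim t^2S+tS^2\lesssim tS^2 .
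\]
Take the supremum over $\tau$ and $S$ by (G1), and apply the Borel--Cantelli lemma over dyadic $t$.

(b) We first prove a deterministic bound. For $\varphi$ bounded in $\mathcal C^{-1/2-\kappa}$ and $(f,\zeta)$ bounded as in the statement,
\begin{equation}\label{eq:lip}
|\Gamma_{t,T}(\varphi+\zeta,f)-\Gamma_{t,T}(\varphi,0)|\lesssim t^{-1/4}.
\end{equation}
Let $h,h'$ be the backgrounds of $(\varphi,0)$, and let $g=g^{S_t}$ and $g'=g^{S_{2t}}$. By the binomial formula, passing to $(\varphi+\zeta,f)$ changes $R_s^{h'}(W_s)$ into $R_s^{h'}(W_s+g')$. By \eqref{eq:g}, Proposition \ref{prop:key} applies with $Z=Z'=g'$. Since $\mathsf F_s$ is centred, the first term of $\Gamma_{t,T}$ changes by $O(t^{-1/3+O(\eta)})$. The function $h_2'-h_2$ changes by
\[
(g'-g)(2h_1'+g'+g)+2g(h_1'-h_1).
\]
With $S=S_t$ we have $\|(g'-g)(\tau)\|_2\lesssim(1+Sd)^{-10}$. By \eqref{eq:diff} and \eqref{eq:g}, this change has $L^1$ norm $\prec S^{-1/2}$. This proves \eqref{eq:lip}.

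On polynomials of degree at most six in one variable, all norms are equivalent. Restricting to lines, we deduce from \eqref{eq:lip} on unit balls that, for all $\varphi$ and $\zeta$,
\[
|\partial_\zeta\Gamma_{t,T}(\varphi,0)|\lesssim t^{-1/4}\big(1+\|\varphi\|_{\mathcal C^{-1/2-\kappa}}\big)^5\|\zeta\|_{H^{1/2}} .
\]
By (G2), $\Gamma_{t,T}(\theta W^0,0)$ has variance $\lesssim t^{-1/2}$. It does not depend on $T$ once $T\ge4t^{1+\eta}$. By (G1) and the Borel--Cantelli lemma, $\sup_T|\Gamma_{t,T}(\theta W^0,0)-\bar\Gamma_{t,T}|\lesssim t^{-1/5}$ almost surely. Combine this with \eqref{eq:lip}.
\end{proof}

From now on $W^0$ is fixed as in Lemma \ref{lem:data}, and constants may depend on it and on the bounded set containing $(f,\zeta)$.

\subsection{Changing the background}

\begin{lemma}\label{lem:change}
If $F$ is $\FF_t$-measurable and $|F|\le1$, then
\[
\LL_t(h',F)-\LL_t(h,F)=-\gamma_t\int_M(h_2'-h_2)+O(t^{-\alpha}).
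\]
\end{lemma}

\begin{proof}
We may assume that $S:=S_t=t^{1+\eta}$. By Jensen's inequality, the left side lies between the expectations of $(V_t^h-V_t^{h'})(\psi_t)$ under $\PP_t^{h,F}$ and under $\PP_t^{h',F}$. It therefore suffices to show that, under either measure, the expectations of
\[
\ip{h'_{4-k}-h_{4-k},\wick{\psi_t^k}}\quad(k=1,2,3)\qquad\text{and}\qquad\gamma_t\ip{h_1'-h_1,\psi_t}
\]
are $O(t^{-\alpha})$. Write $\psi_t=W+Z$. Since $\W^k$ is centred, we may subtract it from $\wick{\psi_t^k}$. Corollary \ref{cor:apriori}, \eqref{eq:K} and \eqref{eq:vanish} give
\[
\|(\wick{\psi_t^k}-\W^k)(\tau)\|_2\prec t^{(k-1)/2}d^{1/2}.
\]
By \eqref{eq:diff}, the terms with $k=3$ and $k=2$ are $\prec t/S$ and $\prec(t/S)^{1/2}$. The term with $\gamma_t$ is $\prec1/S$.

For $k=1$ we use that $Z=\rho_{2t}Z$. The geometric mean of \eqref{eq:diff} and Lemma \ref{lem:data}(a) gives
\[
\|\rho_{2t}(h_3'-h_3)(\tau)\|_2\prec t^{1/4}S^{5/4}(1+Sd)^{-5}.
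\]
So this term is $\prec(t/S)^{1/4}=t^{-\eta/4}$. Since $\kappa_1$ is small in terms of $\eta$, all four expectations are $O(t^{-\eta/5})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

Define constants, polynomial in $\theta$, by
\[
\epsilon_{t,T}=\bar\Gamma_{t,T}+\int_t^{2t\wedge T}\beta_s\,ds,\qquad\delta_T=\sum_{t\le T\text{ dyadic}}\epsilon_{t,T}.
\]
Add up Lemma \ref{lem:change}, Corollary \ref{cor:step} and Lemma \ref{lem:data}(b) over the dyadic scales from $t$ to $T$. For $\FF_t$-measurable $F$ with $|F|\le1$, we obtain
\begin{equation}\label{eq:tele}
\Big|\LL_T(h^T,F)-\LL_t(h^{S_t},F)-\sum_{t\le t'\le T}\epsilon_{t',T}\Big|\lesssim t^{-\alpha}.
\end{equation}
In case (B) there is no background to change, and \eqref{eq:tele} follows from Corollary \ref{cor:step} alone, with the corresponding constants.

Take $F=0$, $\kappa=\kappa_1$ and $T>t^{1+\eta}$. Then $S_t$, and the $\epsilon_{t',T}$ with $t'<t$, do not depend on $T$. By \eqref{eq:tele}, $\LL_T(h^T,0)-\delta_T$ is within $O(t^{-\alpha})$ of
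\[
\LL_t(h^{S_t},0)-\sum_{t'<t}\epsilon_{t',T},
\]
which does not depend on $T$. For fixed $t$ this last quantity is bounded on bounded sets of $(f,\zeta)$: from above because the potential is bounded below, and from below by Jensen's inequality. So $\LL_T(h^T,0)-\delta_T$ is uniformly Cauchy, with a bounded limit. The other terms in \eqref{eq:CM} converge by Lemma \ref{lem:Q}. \qed

\begin{remark}\label{rem:twice}
To treat $\ZZ_T(f\mid\rho_T\varphi)$, use the background of $(\rho_T\varphi,f)$ in place of $h^T$ whenever $S_t=T$. The bounds \eqref{eq:bg}, \eqref{eq:diff} and \eqref{eq:g}, and the variance bound on the modes of $w$, are unaffected. The quantity displayed above is also unchanged. So $\ZZ_T(f\mid\rho_T\varphi)$, with its own constants $\delta_T$, has the same limit.
\end{remark}

\section{The law of a slice}\label{sec:slice}

We prove both parts of Theorem \ref{thm:slice} together. Part (a) is case (B), with $\kappa$ as small as we like. Part (b) is case (D), with $\kappa=\kappa_0$. Abbreviate $\PP_T=\PP_T^{h^T,0}$, and let $\ell$ and $K$ be the processes attached to $\PP_T$ by \eqref{eq:girs}.

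\emph{Step 1: total variation.} Let $t\le T$ be dyadic and let $\Omega'\in\FF_t$. Subtract \eqref{eq:tele} with $F=0$ from \eqref{eq:tele} with $F=\mathbf 1_{\Omega'}$. The constants cancel, and we get
\begin{equation}\label{eq:tv}
\big|\PP_T(\Omega')-\PP_t^{h^{S_t},0}(\Omega')\big|\lesssim t^{-\alpha}.
\end{equation}

\emph{Step 2: a bound uniform in $T$.} Apply Corollary \ref{cor:apriori} at scale $t$ to $\Q=\PP_T|_{\FF_t}$, whose drift is the restriction of that of $\PP_T$. By \eqref{eq:tv}, $\Q(G>1)\lesssim t^{-\alpha}$. Hence there is an absolute constant $b_0\ge1$ such that
\[
\PP_T\Big(\int_0^{t\wedge T}\|\ell_s\|_2^2\,ds>t^{b_0\kappa}\Big)\lesssim t^{-\alpha}.
\]
This also holds for dyadic $t>T$, by Corollary \ref{cor:apriori} at scale $T$. We now fix $\kappa_0=\kappa_1/b_0$, and take $\kappa\le\kappa_0$. Let
\[
\xi=\int_0^T(1+s)^{-2b_0\kappa}\|\ell_s\|_2^2\,ds .
\]
If none of the above events occurs at the dyadic scales from $t$ on, then $\xi\lesssim t^{b_0\kappa}$. This fails with probability $\lesssim t^{-\alpha}$. Since $b_0\kappa\le\kappa_1<\alpha$, the expectation of $\xi$ is bounded uniformly in $T$.

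\emph{Step 3: the coupling.} The interaction involves only the modes on which $\rho_T>0$. On these modes, the unmollified slice of the field at $\tau=0$ has the law of
\[
\rho_T^{-1}\psi_T(0)=\rho_T^{-1}\big(W_T+K_T-Y_T\big)(0)
\]
under $\PP_T$. The other modes are independent and Gaussian. In case (D) we must also add the fixed function $(H\varphi+Cf)(0)$, which lies in $H^{1/2}$.

Together with the free modes, $\rho_T^{-1}W_T(0)$ forms a centred Gaussian field. Its mode variances are $(2\omega)^{-1}(1+O(e^{-\varepsilon\omega}))$ for some $\varepsilon>0$. Rescaling each mode, we write it as $W^0\sim\mu^0$ plus a smooth Gaussian field.

For $K$, apply the Cauchy--Schwarz inequality in each mode. Since $\int_0^T\partial_s\rho_s^2\,ds=\rho_T^2$ and $C\le\bar C$,
\[
|\widehat{\rho_T^{-1}K_T}(0,n)|^2\le\frac1{2\omega_n}\int_0^{\omega_n\wedge T}\|\hat\ell_s(\cdot,n)\|_{L^2_\tau}^2\,ds .
\]
Hence $\|\rho_T^{-1}K_T(0)\|^2_{H^{1/2-b_0\kappa}}\lesssim\xi$.

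For $Y$, note that $\rho_T^{-1}\partial_s\rho_s^2\le2\partial_s\rho_s\lesssim1/s$ when $s\le T$. On the modes $\omega\ge s$, the kernel of $C$ in $\tau$ is at most $s^{-1}e^{-s|\tau-\tau'|}$. Therefore $\E\|\rho_T^{-1}\dot Y_s(0)\|_2^2\lesssim s^{-3}$. This field has spectrum in $\{\omega\le2s\}$, so
\[
\big(\E\|\rho_T^{-1}Y_T(0)\|^2_{H^{1/2-b_0\kappa}}\big)^{1/2}\lesssim\int_{m/2}^\infty s^{-1-b_0\kappa}\,ds<\infty .
\]
We have written the slice as $W^0+Z^0_T$, with $\E\|Z_T^0\|^2_{H^{1/2-b_0\kappa}}$ bounded uniformly in large $T$. This proves (b), and the uniform admissibility in (a).

\emph{Step 4: convergence of $\nu^0_T$.} In case (B), the modes $\omega\le t$ of $\psi_T$ agree with those of $\psi_t$, and $\rho_T=1$ on them. By \eqref{eq:tv}, every finite-dimensional Fourier marginal of $\nu^0_T$ is therefore Cauchy in total variation. By Step 3, the laws of $(W^0,Z_T^0)$ are tight on $H^{-1}\times H^{-1}$. So $\nu_T^0$ converges weakly to a measure $\nu^0$, which is the law of $W^0+Z^0$ for any limit point $(W^0,Z^0)$. The coupling in Step 3 does not depend on $\kappa$. By Fatou's lemma, $\E\|Z^0\|_{H^{1/2-\kappa}}^2<\infty$ for every $\kappa>0$. \qed

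\appendix

\section{Covariance estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
The kernel of $\partial_t\bar C_t$ is $E_t(\tau-\tau',z-z')$, where
\[
E_t(\tau,z)=\sum_{n\in\mathbb Z^2}\partial_t\rho(\omega_n/t)^2\,\frac{e^{-\omega_n|\tau|}}{2\omega_n}\,e^{2\pi in\cdot z}.
\]
The symbol is supported in $\{t\le\omega\le2t\}$, and its derivatives of order $j$ in $n$ are $\lesssim t^{-2-j}e^{-t|\tau|/2}$. Poisson summation gives
\[
|E_t|+t^{-1}|\nabla E_t|\lesssim e^{-t|\tau|/2}(1+t|z|)^{-10}.
\]

In case (D), the method of images writes $\dot C_t-\partial_t\bar C_t$ as a sum of terms $\pm E_t(\tau-\tau'',z-z')$. Here $\tau''$ runs over the nontrivial images of $\tau'$ under the reflections in $a$ and $b$. In case (B), $\dot C_t=E_t(|\tau|+|\tau'|,z-z')$. Both $|\tau-\tau''|$ and $|\tau|+|\tau'|$ are at least $\max(|\tau-\tau'|,d(x))$. This proves the first bound in \eqref{eq:K1}, and the second follows by integrating in $t$.

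Let $C'_t=C_t-\bar C_t$ in case (D), and $C_t'=C_t$ in case (B). The same formulas give
\[
|\dot C_t'(x,y)|\lesssim\big(1+t|x-y|+td(x)\big)^{-10},\qquad|C_t'(x,y)|\lesssim t\,(1+td(x))^{-1}.
\]
On the diagonal, the first of these is the bound on $\dot c_t$. In case (B) the second implies \eqref{eq:K2} directly. In case (D) we have $\dot\gamma_t=144\int_{\R\times\T^2}(\partial_t\bar C_t)\bar C_t^2$, which is $O(1/t)$. To pass from this to $144\,\Sigma_t1(x)$, we restrict the integral to $M$ and replace each factor $\bar C_t$ by $C_t$. Each of these changes costs $O(t^{-1}(1+td(x))^{-1})$.

Finally, in case (D) the operator $C^{1/2}$ maps $L^2(M)$ boundedly to $H^1_0(M)$. In case (B), $C^{1/2}v=e^{-|\tau|\omega}\zeta$ with $\|\zeta\|_{H^{1/2}}\lesssim\|v\|_2$, and this function has $H^1$ norm $\lesssim\|\zeta\|_{H^{1/2}}$.
\end{proof}

\end{document}
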